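# BEC-polaron gas in a boson-fermion mixture: the exact low-density ground state energy at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state energy of a dilute gas of single-component fermions coupled to the Bogoliubov phonons of a Bose-Einstein condensate (BEC). The system is described by the Fröhlich-type Hamiltonian with an ultraviolet cutoff and a hard core between the fermions, which prevents collapse. We prove matching upper and lower bounds in the thermodynamic limit, with no expansion in the boson-fermion coupling. Up to an error $O(k_F^{16/5})$, the energy per fermion is the sum of the exact single-polaron energy, the Fermi energy term with the exact polaron mass, and the interaction term $g_{bf}^2n_f/2g_{bb}$. The result holds at every coupling if the core is large enough, and for every core if the coupling is weak enough. The proof uses a many-body transformation that gives each fermion its own phonon cloud, so that the Pauli principle applies exactly to the dressed particles.

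## I. Introduction

An impurity atom in a BEC drags a cloud of Bogoliubov phonons and forms a polaron. For one impurity, the Lee-Low-Pines (LLP) theory [1] approximates its binding energy and effective mass.

For a finite density of fermionic impurities, the energy is known to second order in the coupling [2]. The unitary transformation of Lemmens, Devreese and Brosens (LDB) [3] was applied to this system in Ref. [4]. Nakano and Yabu [5] extended the LLP theory to many fermions (eLLP) in order to include the phonon drag, and found that the binding per fermion weakens as the density grows. Their calculation truncates the transformed Hamiltonian and uses the Hartree-Fock approximation. They left open when the neglected terms are under control.

Fermi-liquid arguments suggest what the exact answer should look like. At low density it should have the Landau-Pomeranchuk form: a single-polaron energy, a kinetic term with the polaron mass, and a mediated interaction linear in the density [6–9]. These arguments assume the quasiparticle picture and do not bound the remainder.

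The rigorous results address other questions. Collapse, stability and absence of binding are known for optical polarons with Coulomb repulsion [10,11]. For a single polaron, the effective mass governs the energy in a slowly varying potential [12], and the BEC-polaron has a ground state at every coupling [13]. Fermion-mediated interactions between bosons have been derived in a scaling limit [14]. Without phonons, the energy of the dilute polarized Fermi gas is known through the $p$-wave term [15]. We know of no published proof of either density-dependent term for a polaron gas.

The aim of this paper is to prove the three-term expansion for the BEC-polaron gas. The main difficulty is that the phonons are gapless. Each cloud has a power-law tail, and a polaron has excited states at arbitrarily low energy, which could let it evade the Pauli principle. We deal with both problems by dividing the phonons into momentum shells. A fermion receives its own copy of a shell only when its nearest neighbor is many wavelengths away.

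Section II gives the Hamiltonian and the result. Section III treats the single polaron, and Section IV constructs the many-body transformation. Section V proves the two bounds, and Section VI compares them with the LDB and eLLP methods. Section VII is a summary. Three lemmas are proved in the appendices.

## II. Low energy effective Hamiltonian

### A. Fröhlich-type Hamiltonian

We set $\hbar=1$, write $m=m_f$ for the fermion mass, and measure lengths in units of the coherence length of the BEC. The phonon energy and coupling are

$$E_q=\sqrt{\varepsilon_q(\varepsilon_q+2g_{bb}n_0)},\qquad g_q=\frac{\gamma}{(2\pi)^{3/2}}\sqrt{\frac{\varepsilon_q}{E_q}}\,\chi(q).$$

Here $\varepsilon_q=q^2/2m_b$, $g_{bb}>0$, $n_0$ is the condensate density, and $\gamma=|g_{bf}|\sqrt{n_0}$. The cutoff $\chi\ge0$ is smooth, radial and compactly supported, with $\chi(0)=1$.

Let $b_q$ be the phonon operators on $\mathbb R^3$. We write $\phi(f)=b^\dagger(f)+b(f)$ and $g_x(q)=g_qe^{-iq\cdot x}$. The symbols $d\Gamma$ and $\Gamma$ denote additive and multiplicative second quantization. The Hamiltonian is

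$$H=\sum_{i=1}^N\Big[\frac{p_i^2}{2m}+\phi(g_{x_i})\Big]+d\Gamma(E_q).\tag{1}$$

The wave function is antisymmetric in $X=(x_1,\dots,x_N)$. It vanishes outside a cube $\Lambda$ of side $L$, and whenever $|x_i-x_j|\le a$ for some pair. We put $n_f=N/L^3$ and $k_F=(6\pi^2n_f)^{1/3}$.

Equation (1) corresponds to a fixed boson chemical potential. Reference [5] fixes the mean boson density by omitting the mode $q=0$. The counterpart here is to couple the phonons to the fluctuation of the fermion density:

$$H'=H-n_f\int_\Lambda dx\,\phi(g_x)+g_{bf}n_0N.\tag{2}$$

The static mediated potential

$$V(x)=\int dq\,\frac{g_q^2}{E_q}e^{iq\cdot x}$$

decays rapidly, and $\int V=g_{bf}^2/2g_{bb}$. A displacement of the phonon field turns the middle term of (2) into

$$2n_f\sum_i(V*1_\Lambda)(x_i)-n_f^2\int_\Lambda V*1_\Lambda .$$

The hard core limits the number of fermions near the walls. The ground state energies $\mathcal E$ of $H$ and $\mathcal E'$ of $H'$ therefore satisfy

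$$\mathcal E'=\mathcal E+N\Big(g_{bf}n_0+\frac{g_{bf}^2}{2g_{bb}}n_f\Big)+O(L^2).\tag{3}$$

Some short-range repulsion is indispensable when $\gamma>0$. For $a=0$, put all fermions in a fixed ball on which $V(x-x')\ge V(0)/2$, and take the optimal coherent phonon state. This gives $\mathcal E\le CN^{5/3}-cN^2$, so there is no thermodynamic limit.

### B. Main result

Let $E(P)$ be the exact ground state energy of one fermion in $\mathbb R^3$, coupled as in (1), at total momentum $P$. Put $E_{pol}=E(0)$.

**Theorem.** *At every coupling there is an $m^*\in[m,\infty)$ such that*

$$E(P)=E_{pol}+\frac{P^2}{2m^*}+O(|P|^{16/5}).\tag{4}$$

*Moreover, there are positive constants $a_0(\gamma)$ and $\gamma_0(a)$ with the following property. If $a\ge a_0(\gamma)$, or if $a>0$ and $\gamma\le\gamma_0(a)$, then as $n_f\to0$*

$$\boxed{\ \frac{\mathcal E'}{N}=g_{bf}n_0+E_{pol}+\frac{3k_F^2}{10m^*}+\frac{g_{bf}^2}{2g_{bb}}\,n_f+O(k_F^{16/5}).\ }\tag{5}$$

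*Here the left side stands for either the upper or the lower limit as $L\to\infty$ at fixed $n_f$.*

By (3), we must show that $\mathcal E/N$ contains no term of order $k_F^3$.

Below, the positive constants $C,c$ depend on $m$, $m_b$, $g_{bb}n_0$, $\chi$ and an upper bound for $\gamma$. They depend on $a$ only if $a<1$. The decay exponent $\ell$ can be taken arbitrarily large.

### C. Momentum shells

Choose a radial function $0\le\zeta\le1$ that equals 1 for $|q|\le1/2$ and 0 for $|q|\ge1$, with $\zeta$ and $\sqrt{1-\zeta^2}$ smooth. For $k\ge0$ put

$$\kappa_k=2^{-k},\qquad \zeta_k(q)=\zeta(q/\kappa_k),\qquad g_k=g\sqrt{\zeta_{k-1}^2-\zeta_k^2},$$

with $\zeta_{-1}=1$. Choose smooth radial frequencies $\omega_k$ that equal $E_q$ on the support of $g_k$ and obey

$$\omega_k\ge 2c_0(\kappa_k+|q|),\qquad |\partial^n\omega_k|\le C_n(\kappa_k+|q|)^{1-|n|}.$$

Fix a large integer $M$ and write $\kappa=\kappa_M$. We replace the phonon field by independent fields: the *shells* $k=0,\dots,M$ with data $(\omega_k,g_k)$, and a *soft field* with data $(E_q,g\zeta_M)$.

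The squared couplings add up to $g_q^2$. A rotation at each $q$ thus shows that the new model differs from (1) only by uncoupled modes of frequency at least $c|q|$. Hence $\mathcal E$ is unchanged.

Let $V_k$ be defined like $V$, with $g^2$ replaced by $g^2\zeta_k^2$. In position space $g_k$ is real, and integration by parts gives

$$\begin{aligned}|g_k(y)|&\le C\gamma\kappa_k^{7/2}(1+\kappa_k|y|)^{-\ell},\\ |V_k(y)|&\le C\gamma^2\kappa_k^{3}(1+\kappa_k|y|)^{-\ell},\\ |\omega_k(y)|&\le C|y|^{-4}(1+\kappa_k|y|)^{-\ell}\qquad(y\ne0).\end{aligned}\tag{6}$$

The last line refers to the integral kernel of $\omega_k$.

## III. Single polaron in BEC

### A. LLP transformation

In the frame moving with the fermion, the Hamiltonian at total momentum $P$ is

$$H(P)=\frac{(P-P_f)^2}{2m}+H_f+\phi(g),$$

where $P_f$ and $H_f$ are the phonon momentum and energy.

**Lemma 1** (Appendix A). *For the original field, for its coupled modes alone, and for any set of shells, the ground state energy obeys*

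$$c\min(P^2,1)\le E(P)-E(0)\le \frac{P^2}{2m},\qquad E(P-P')\ge E(P)-\frac{|P||P'|}{m}.\tag{7}$$

Let $h$ be the Hamiltonian of one fermion coupled to the shells $0,\dots,M$. It acts on $L^2(\mathbb R^3)\otimes\mathcal F$, where $\mathcal F$ is the Fock space of these shells. Denote its ground state energy at momentum $P$ by $E_M(P)$. Put $K=h-E_M(0)\ge0$, and let $K(P)$ be this operator at momentum $P$.

### B. Low-lying states

For $0\le k\le M$, let $Q_k$ be the spectral projection of $K(0)$ on $[0,c_0\kappa_k]$. Let $\Pi_k$ project on the states with no phonon in the shells beyond $k$.

The identity $K(0)+K(2P)=2K(P)+P^2/m$ and (7) give $K(0)\le CK(P)$ for $|P|\le1$. For $|P|\ge1$ we have $K(P)\ge c$. Therefore

$$1-Q_k\le C\kappa_k^{-1}K(P)\qquad\text{for all }P.\tag{8}$$

**Lemma 2** (Appendix B). *There are an integer $k_0$ and a projection $\pi$ of rank at most one, on the Fock space of all shells, such that*

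$$\|(\Pi_k-\pi)Q_k\|\le\tfrac14\qquad(k_0\le k\le M).$$

*For small $\gamma$ one can take $k_0=0$.*

For $k=M$, the lemma shows that $Q_M$ has rank one. Thus $K(0)$ has a unique ground state and a gap of at least $c_0\kappa$.

For general $k$, let $u_k\in\mathcal F$ be a unit vector such that the range of $Q_k\pi$ lies in $\mathbb Cu_k$. If $v=\Pi_kv$, then $Q_kv=Q_k\pi v+Q_k(\Pi_k-\pi)v$. Hence

$$\big\|(1-|u_k\rangle\langle u_k|)v\big\|\le\|(1-Q_k)v\|+\tfrac14\|v\|.\tag{9}$$

In words, a polaron without long-wavelength phonons has essentially one low-energy internal state.

### C. Effective mass

For a unit vector $e$, the inequalities $K(\pm\sqrt\kappa\,e)\ge0$ imply

$$\pm e\cdot P_f\le C\kappa^{-1/2}(K(0)+\kappa).$$

Analytic perturbation theory for forms [16] therefore applies to $K(te)$ for complex $|t|\le c\sqrt\kappa$. The isolated eigenvalue is analytic, even in $t$, and bounded by $C\kappa$.

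It follows that for $|P|\le c\sqrt\kappa$ the operator $K(P)$ has a simple lowest eigenvalue $\epsilon(P)$, with eigenvector $\Phi_P$, and the rest of its spectrum lies above $c\kappa$. Cauchy's estimate gives

$$\epsilon(P)=\frac{P^2}{2m_M}+O(P^4/\kappa),\tag{10}$$

and $m\le m_M\le C$ by (7).

We now restore the soft field and show that

$$|E(P)-E_M(P)+V_M(0)|\le C\kappa^4\qquad(|P|\le\kappa).\tag{11}$$

Uncoupled phonons of total momentum $P'$ cost at least $c|P'|$, and by (7) they gain at most $|P||P'|/m$. They can therefore be ignored.

For the upper bound, put the soft field in the coherent state with amplitude $-g\zeta_M/E_q$. This adds

$$-V_M(0)+\frac1{2m}\int dq\,\frac{q^2g_q^2\zeta_M^2}{E_q^2}\le-V_M(0)+C\kappa^4.\tag{12}$$

For the lower bound, let $P_s$ and $H_s$ be the momentum and energy of the soft phonons. By (7), the Hamiltonian is at least

$$E_M(P-P_s)+H_s+\phi(g\zeta_M)\ge E_M(P)+(1-C|P|)H_s+\phi(g\zeta_M).$$

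Completing the square gives $E_M(P)-V_M(0)-C|P|\kappa^3$, which proves (11).

Equations (10) and (11) yield

$$\Big|E(P)-E_{pol}-\frac{P^2}{2m_M}\Big|\le C\Big(\kappa^4+\frac{P^4}{\kappa}\Big).$$

Comparing $M$ and $M+1$ at $|P|=\kappa^{5/4}$ gives $|m_M^{-1}-m_{M+1}^{-1}|\le C\kappa^{3/2}$. Hence $m_M$ converges to a limit $m^*$, and

$$|1/m_M-1/m^*|\le C\kappa^{3/2}.\tag{13}$$

The choice $\kappa\simeq|P|^{4/5}$ proves (4).

## IV. Polaron gas in BEC: separation of the phonon clouds

### A. Transformation of the phonon field

The transformation is a partition of unity in Fock space [17,18]. As in the localization of Ref. [11], its scale is set by the nearest-neighbor distance $\delta_i=\min_{j\ne i}|x_i-x_j|$.

Let $\beta=24/25$ and $\sigma_i=\lambda\delta_i^{-\beta}$, where $\lambda\ge1$ is a large constant fixed in Appendix C. For a phonon of shell $k$ at position $y$, define

$$z_{ik}(y)=\min\Big\{1,\ \max\Big(\frac{\sigma_i}{\kappa_k},\frac{3|y-x_i|}{\delta_i}\Big)\Big\},$$

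$$\alpha_{ik}=\cos\frac{\pi z_{ik}^5}{2},\qquad s_{ik}=\sin\frac{\pi z_{ik}^5}{2},\qquad s_k=\prod_is_{ik}.$$

We call shell $k$ *active* for fermion $i$ if $\kappa_k>\sigma_i$. The function $\alpha_{ik}$ vanishes identically for an inactive shell, and it always vanishes outside the ball $B_i=\{|y-x_i|\le\delta_i/3\}$. These balls are disjoint, so

$$J_k=(\alpha_{1k},\dots,\alpha_{Nk},s_k)$$

is a real unit vector.

Multiplication by $J_k$ in each shell maps the one-phonon space isometrically into $N+1$ copies of itself. Its second quantization $\Gamma(J)$ maps $\mathcal F$ into $\mathcal F^{\otimes N}\otimes\mathcal F$, with one copy for each fermion and one for the remaining phonons.

Permuting the positions permutes the copies. For a state $\Psi$ of (1), the vector $\tilde\Psi=\Gamma(J)\Psi$ therefore lies in

$$\Big[\textstyle\bigwedge^N\big(L^2(\Lambda)\otimes\mathcal F\big)\Big]\otimes(\text{remaining and soft phonons}).$$

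Thus the dressed particles are exactly fermions. The distribution of $X$ is the same in $\Psi$ and $\tilde\Psi$.

### B. Transformation of the Hamiltonian

The errors will be measured by the decreasing function

$$w(\delta)=(1+\delta)^{-3\beta}(1+\kappa\delta^\beta)^{-7}.$$

Put $r_k=\sum_i(1-\alpha_{ik})g_{k,x_i}$, where $g_{k,x}(y)=g_k(y-x)$.

**Lemma 3** (Appendix C). *There is a $c_1>0$ such that, for configurations obeying the hard-core condition,*

$$\omega_k\ge\sum_i\alpha_{ik}\omega_k\alpha_{ik}+\frac{|\nabla_XJ_k|^2}{2m}+2c_1\kappa_ks_k^2,\tag{14}$$

$$\sum_{k=0}^M\kappa_k^{-1}\|r_k/s_k\|^2+\sum_{i\ne j}|V_M(x_i-x_j)|\le C\gamma^2\sum_iw(\delta_i).\tag{15}$$

*For a single $i$, the same bounds hold without the hard-core condition, with $J_k=(\alpha_{ik},s_{ik})$, with $r_k=(1-\alpha_{ik})g_{k,x_i}$, and with the $V_M$ term omitted.*

Because $J_k\cdot\nabla_XJ_k=0$, the kinetic energy transforms without cross terms:

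$$\|\nabla_X\tilde\Psi\|^2=\|\nabla_X\Psi\|^2+\langle\Psi,d\Gamma(|\nabla_XJ|^2)\Psi\rangle.$$

The phonon energy and coupling of copy $i$ pull back to $\sum_kd\Gamma(\alpha_{ik}\omega_k\alpha_{ik})$ and $\sum_k\phi(\alpha_{ik}g_{k,x_i})$.

Let $h_i$ be $h$ acting on fermion $i$ and its copy. By (14), the difference $\langle H\rangle_\Psi-\langle\sum_ih_i\rangle_{\tilde\Psi}$ is at least the expectation of

$$\sum_k\big[2c_1\kappa_k\,d\Gamma(s_k^2)+\phi(r_k)\big]+H_s+\sum_i\phi(\zeta_Mg_{x_i}).$$

We complete the squares, using

$$c_1\kappa_kd\Gamma(s_k^2)+\phi(r_k)\ge-\frac{\|r_k/s_k\|^2}{c_1\kappa_k},\qquad H_s+\sum_i\phi(\zeta_Mg_{x_i})\ge-\sum_{i,j}V_M(x_i-x_j).\tag{16}$$

With (11) and (15), we arrive at

$$\langle H\rangle_\Psi\ge N(E_{pol}-C\kappa^4)+\sum_i\big\langle K_i-C\gamma^2w(\delta_i)\big\rangle_{\tilde\Psi}.\tag{17}$$

No term of the Hamiltonian has been neglected in (17).

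## V. Ground state energy

From now on $k_F$ is small, and $M$ is fixed by $\kappa\le k_F^{4/5}<2\kappa$. We put

$$\mu=\frac{k_F^2}{2m_M},\qquad \mathcal R=Nk_F^{16/5}.$$

By (13), $\frac35\mu=3k_F^2/10m^*+O(k_F^{16/5})$. It remains to prove that

$$\mathcal E=N\big(E_{pol}+\tfrac35\mu\big)+O(\mathcal R).$$

### A. Filling of the polaron band

Consider any antisymmetric state of $n$ dressed particles in $\Lambda$, and let

$$\mathcal S=\sum_i\langle(K_i-\mu)_+\rangle.$$

Its one-body density matrix is at most $1_\Lambda$. Since $\mu\ll\kappa$, the spectrum of $K$ below $2\mu$ consists only of the band $\epsilon(P)$, with $|P|\le Ck_F$. As in the Berezin-Li-Yau argument [19],

$$\sum_i\langle(\mu-K_i)_+\rangle\le L^3\int\frac{dP}{(2\pi)^3}\,(\mu-\epsilon(P))_+\le\tfrac25\mu N+C\mathcal R,$$

where we used (10). Therefore

$$\sum_{i=1}^n\langle K_i\rangle\ge\tfrac35\mu N+\mu(n-N)+\mathcal S-C\mathcal R.\tag{18}$$

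The surplus $\mathcal S$ will absorb the error term of (17).

### B. Number of close pairs

Let $r=2^j$ with $j\ge k_0$. We show that in the state $\tilde\Psi$

$$\big\langle\#\{i:\delta_i\le r/2\}\big\rangle\le Cr^2\mathcal S+CN(k_Fr)^5.\tag{19}$$

We apply the LLP transformation to each dressed particle, so that $P=-i\nabla_x$. This preserves the antisymmetry, the positions, and the projections $\Pi_k$.

Following the counting idea of Dyson and Lenard [20], divide space into cubes $Z$ of side $r$. Let $S_i$ be 1 if fermion $i$ shares its cube with another fermion and 0 otherwise, and put $\mathcal N_r=\sum_iS_i$.

If $S_i=1$, then $\sigma_i>1/(2r)$. Hence copy $i$ has no phonons in the shells beyond $k=\min(j,M)$, and (9) applies to $S_i\tilde\Psi$.

Let $A$ be the projection that averages a function of $x$ over each cube. At most one particle per cube can lie in the range of $A\otimes|u_k\rangle\langle u_k|$. In a shared cube, at least half of the particles are thus outside this range, so

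$$\mathcal N_r\le2\sum_iS_i\big[(1-A)+(1-|u_k\rangle\langle u_k|)\big]_i.$$

We insert (9) and move the resulting term $\frac14\langle\mathcal N_r\rangle$ to the left:

$$\langle\mathcal N_r\rangle\le6\sum_i\|S_iT_i\tilde\Psi\|^2,\qquad T=\begin{pmatrix}1-A\\1-Q_k\end{pmatrix}.\tag{20}$$

The Poincaré inequality for $|P|\le1/r$, and the trivial bound for larger $P$, give $1-A\le C\min(r^2P^2,1)$. Together with (7), (8) and $\kappa_k\ge1/r$, this gives $T^\dagger T\le Cr^2K$.

Let $\Theta$ be the spectral projection of $K$ on $[0,2\mu]$, and split $\tilde\Psi=\Theta_i\tilde\Psi+(1-\Theta_i)\tilde\Psi$ in (20). The second part contributes at most $Cr^2\mathcal S$, because $K(1-\Theta)\le2(K-\mu)_+$.

For the first part, put $G_Z=\Theta T^\dagger1_ZT\Theta\ge0$. For fixed $l$, antisymmetry in the other particles gives $\sum_{i\ne l}(G_Z)_i\le\operatorname{Tr}G_Z$. Hence

$$\sum_i\|S_iT_i\Theta_i\tilde\Psi\|^2\le\sum_Z\sum_{i\ne l}\big\langle(G_Z)_i\,1_Z(x_l)\big\rangle\le N\sup_Z\operatorname{Tr}G_Z.$$

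By (8),

$$\operatorname{Tr}G_Z=\int_{\epsilon(P)\le2\mu}\frac{dP}{(2\pi)^3}\,\|1_ZT\,e^{iP\cdot x}\Phi_P\|^2\le Ck_F^3r^3\,(r^2k_F^2+rk_F^2).$$

Finally we average over translations of the grid. Two points at distance at most $r/2$ share a cube with probability at least $1/8$. This proves (19).

### C. Lower bound

Assume that $a\ge2^{k_0}$, or that $\gamma$ is small enough to have $k_0=0$. Summing over dyadic $r\ge\max(a,1)$, we have

$$\sum_iw(\delta_i)\le C\sum_rw(r)\,\#\{i:\delta_i\le r/2\}.$$

The two sums needed for (19) are

$$\sum_rw(r)r^2\le C(1+a)^{-22/25},\qquad\sum_rw(r)(k_Fr)^5\le Ck_F^5\kappa^{3-5/\beta}\le Ck_F^{97/30}.\tag{21}$$

The second sum is dominated by $r\simeq\kappa^{-1/\beta}$, and $97/30>16/5$. Combining (17), (18), (19) and (21) gives

$$\langle H\rangle_\Psi\ge N\big(E_{pol}+\tfrac35\mu\big)+\big[1-C\gamma^2(1+a)^{-22/25}\big]\mathcal S-C\mathcal R.$$

The bracket is nonnegative if $a$ is large at given $\gamma$, or if $\gamma$ is small at given $a$. These conditions, with the one on $k_0$, define $a_0$ and $\gamma_0$. The lower bound follows.

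### D. Upper bound

We start from independent polarons, trim their clouds, discard the few that are damaged or too close, and merge the remaining clouds into one field. Throughout, $L$ is large at fixed $k_F$.

**Step 1: Slater determinant.** Let $N'=\lceil N(1+k_F^2)\rceil$ and $L'=L-\sqrt L$. Following Ref. [21], choose a real function $\theta$ supported in $\Lambda$, with $|\nabla\theta|\le CL^{-1/2}$, such that the translates of $\theta^2$ by $L'\mathbb Z^3$ sum to one.

In the LLP frame, the orbitals

$$L'^{-3/2}\,\theta(x)e^{iP\cdot x}\Phi_P,\qquad P\in(2\pi/L')\mathbb Z^3,$$

are orthonormal, with energy $\epsilon(P)+O(1/L)$. Fill the $N'$ orbitals of smallest $|P|$. By (10), $\sum_i\langle K_i\rangle\le\frac35\mu N+C\mathcal R$.

Equation (8) with $k=M$ gives $1-|\langle\Phi_P,\Phi_{P'}\rangle|^2\le Ck_F^2/\kappa$ for occupied momenta. The pair density is therefore at most

$$L'^{-6}\sum_{P,P'}\Big[1-\cos\big((P-P')\cdot(x-x')\big)\,|\langle\Phi_P,\Phi_{P'}\rangle|^2\Big]\le Ck_F^8\big(|x-x'|^2+\kappa^{-1}\big).$$

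It follows that

$$\langle\#\{i:\delta_i\le r\}\rangle\le CNk_F^5r^3(r^2+\kappa^{-1}).\tag{22}$$

We sum over dyadic $r\ge1$, using (21) and $k_F^5\kappa^{-1}\sum_rw(r)r^3\le Ck_F^{41/10}$. This gives $\sum_i\langle w(\delta_i)\rangle\le C\mathcal R$.

**Step 2: trimming.** Return to the laboratory frame and apply $\Gamma(\alpha_{ik},s_{ik})$ to the cloud of each particle $i$. This splits the cloud into a *kept* and a *leftover* part. From now on $K_i$ acts on the fermion and its kept part.

We repeat the argument of Section IV B with the single-$i$ form of Lemma 3. Only half of the term $2c_1\kappa_ks_{ik}^2$ is used in (16), and the other half counts the leftover phonons. Hence the new expectation of

$$\sum_i\big(K_i+c_1\kappa\,\mathcal N_i^{\rm left}\big)$$

exceeds the old one of $\sum_iK_i$ by at most $C\sum_i\langle w(\delta_i)\rangle$.

Next let $R=k_F^{-1/10}>a$. Attach to each particle a two-level flag, in a real unit state that depends smoothly on $\delta_i/R$. The flag is "bad" for $\delta_i\le R$ and "good" for $\delta_i\ge2R$. Its kinetic cost and the mean number of bad flags are both bounded by $C\langle\#\{i:\delta_i\le2R\}\rangle$, which is at most $CNk_F^{39/10}$ by (22).

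Let $D_i$ project on the event that flag $i$ is bad or leftover $i$ is not empty. We have shown that

$$\sum_{i=1}^{N'}\big\langle K_i+w(\delta_i)+c_1\kappa D_i\big\rangle\le\tfrac35\mu N+C\mathcal R.\tag{23}$$

**Step 3: discarding.** The $D_i$ commute with each other and with every term of (23). Hence (23) also holds in the normalized state for some outcome of measuring all the $D_i$.

In this outcome, let $n$ particles have $D_i=0$. Their flags and leftovers are in fixed states, so they are antisymmetric in the remaining variables, and (18) applies to them. As all terms of (23) are nonnegative,

$$\mu(n-N)+c_1\kappa(N'-n)\le C\mathcal R.$$

If $n<N$, the left side would be at least $c_1\kappa(N'-N)\ge cNk_F^{14/5}$. This is impossible for small $k_F$, so $n\ge N$.

Keep $N$ of these particles and trace out everything else. The nearest-neighbor distances can only increase. Choosing a suitable pure component of the resulting mixed state, we obtain $\Psi_1\in\bigwedge^N(L^2(\Lambda)\otimes\mathcal F)$ with

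$$\sum_{i=1}^N\langle K_i+w(\delta_i)\rangle\le\tfrac35\mu N+C\mathcal R.\tag{24}$$

On the support of $\Psi_1$ we have $\delta_i\ge R$. The phonons of copy $i$ lie in $B_i$ and belong to shells with $\kappa_k\ge\delta_i^{-\beta}$. Also, (18) and (24) give $\sum_i\langle w(\delta_i)\rangle\le C\mathcal R$.

**Step 4: merging.** The map $\Sigma(f_1,\dots,f_N)=\sum_if_i$ is isometric on functions supported in the disjoint balls $B_i$. It does not depend on $X$, and $\nabla_X\Psi_1$ has the same support property as $\Psi_1$. Therefore $\Gamma(\Sigma)\Psi_1$ is a normalized antisymmetric state of fermions in a single set of shells, with unchanged kinetic energy.

Its energy differs from $\sum_i\langle h_i\rangle$ by two kinds of terms: the kernel of $\omega_k$ between $B_i$ and $B_j$, and the coupling of fermion $j$ to cloud $i$, with $j\ne i$. In both, the distance involved is at least $\delta_i/3$, and $\kappa_k\delta_i\ge\delta_i^{1-\beta}\ge R^{1-\beta}$.

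Take $\ell$ large in (6). By the Schur test, the first kind of term is an operator of norm at most $C\kappa_kR^{-40}$ in shell $k$. For the second kind, $\|1_{B_i}\sum_{j\ne i}g_{k,x_j}\|\le C\kappa_kR^{-40}$. Since $H_{f,i}\le2K_i+C$, their total is at most

$$CR^{-40}\sum_i\langle H_{f,i}+1\rangle\le CNk_F^4.$$

Finally, put the soft field in the coherent state with amplitude $-\sum_i\zeta_Mg_{x_i}/E_q$. The amplitude is real in position space, so there is no kinetic cross term. As in (12), the added energy is at most $-\sum_{i,j}V_M(x_i-x_j)+CN\kappa^4$. By (11), (15) and (24),

$$\mathcal E\le N\big(E_{pol}+\tfrac35\mu\big)+C\mathcal R.$$

Together with the lower bound and (3), this proves the Theorem. ∎

## VI. Comparison with the LDB and eLLP methods

With the same cutoff, the LLP energy and mass are

$$E_{LLP}=-\int\frac{dq\;g_q^2}{E_q+q^2/2m},\qquad m_{LLP}=m+\frac23\int\frac{dq\;q^2g_q^2}{(E_q+q^2/2m)^3}.$$

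We expand the LDB and eLLP energies of Ref. [5] at low density. In both, the Pauli-blocked phonon momenta lie in $|q|\le2k_F$. They have total weight $(2\pi)^3n_f$, and $(2\pi)^3g_q^2/E_q\to g_{bf}^2/2g_{bb}$ there. Omitting the common term $g_{bf}n_0$, we find:

| | constant | coefficient of $3k_F^2/10$ | coefficient of $n_f$ |
|---|---|---|---|
| LDB | $E_{LLP}$ | $1/m$ | $g_{bf}^2/2g_{bb}$ |
| eLLP | $E_{LLP}$ | $1/m_{LLP}$ | $g_{bf}^2/2g_{bb}$ |
| exact, Eq. (5) | $E_{pol}$ | $1/m^*$ | $g_{bf}^2/2g_{bb}$ |

For $\gamma>0$, the recoil term $P_f^2/2m$ creates phonon pairs from the LLP coherent state. That state is not an eigenvector, so $E_{pol}<E_{LLP}$ strictly. The error of both methods therefore stays finite as $n_f\to0$.

The second column shows that the drag effect, which eLLP adds to LDB, enters the exact energy. The LLP drag parameter must be replaced by the exact one, $1-m/m^*$.

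The third column is the many-body suppression of binding found in Ref. [5]. Its leading coefficient already appears in second-order perturbation theory [2]. Equation (5) proves that, in the Fröhlich-type model, it receives no correction from higher orders or from the hard core. This agrees with the thermodynamic argument of Refs. [6,8]. At fixed boson chemical potential, that is for $H$, the term is absent.

## VII. Summary and outlook

We have proved the Landau-Pomeranchuk expansion (5) for the BEC-polaron gas through the interaction term. It reduces the many-body ground state energy to two exact single-polaron quantities, $E_{pol}$ and $m^*$, with a controlled remainder.

The result has the following limits:

- It concerns the Fröhlich-type Hamiltonian at a fixed cutoff. Boson-fermion vertices beyond that model are expected to change the interaction coefficient.
- It is asymptotic at low density, and we do not claim that the exponent $16/5$ is optimal.
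- At strong coupling, $a_0$ comes from a compactness argument and is not explicit.

Natural next steps are to remove the cutoff and to reach the order $k_F^5$, where $p$-wave scattering between polarons should appear.

## Appendix A: Proof of Lemma 1

The argument follows the functional-integral approach of Refs. [22,23]. Let $\nu$ label the phonon modes, with momentum $q$, frequency $\omega_\nu\ge c|q|$ and coupling $g_\nu$. Choose a vector $u$ so small that $|u\cdot q|\le\omega_\nu/2$.

For an exponential vector $\Omega_f=e^{b^\dagger(f)}\Omega$, the Feynman-Kac formula reads

$$\langle\Omega_f,e^{-T(H(P)-u\cdot P_f)}\Omega_f\rangle=\mathbb E\,e^{iP\cdot W_T+I_u+Y},$$

$$I_u=\int_0^Tdt\int_0^tds\int d\nu\,g_\nu^2\,e^{-iq\cdot(W_t-W_s)}\,e^{-(\omega_\nu-u\cdot q)(t-s)}.$$

Here $W$ is Brownian motion with variance $t/m$ per component. The end-point terms obey $|Y|\le\|f\|^2+4\|f\|\,\|g/\omega\|$, uniformly in $T$.

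Symmetrizing in $q\to-q$ shows that $I_0$ is real and that

$$\operatorname{Re}I_u-I_0\le T\int d\nu\,\frac{g_\nu^2\,(u\cdot q)^2}{\omega_\nu[\omega_\nu^2-(u\cdot q)^2]}\le CTu^2.$$

Moreover $\mathbb E\,e^{I_0}=\langle\Omega,e^{-TH(0)}\Omega\rangle\le e^{-TE(0)}$. The exponential vectors span a dense subspace, so letting $T\to\infty$ gives $H(P)-u\cdot P_f\ge E(0)-Cu^2$ for all $P$.

Now use the identity

$$H(P-mu)-u\cdot P_f=H(P)-u\cdot P+\tfrac12mu^2.$$

It yields $E(P)\ge E(0)+u\cdot P-Cu^2$. Optimizing over small $u$ proves the first inequality of (7).

For a unit vector $v$, the expectation $\langle v,(H(P)-E(0))v\rangle$ has the form $|P-P_v|^2/2m+d_v$ with $d_v\ge0$. Its square root is Lipschitz in $P$ with constant $(2m)^{-1/2}$. The same is then true of the infimum $\sqrt{E(P)-E(0)}$, which gives the other two inequalities.

## Appendix B: Proof of Lemma 2

We adapt the compactness method of Ref. [18], also used in Ref. [13], to spectral subspaces.

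**Phonon amplitudes.** Let $v=Q_kv$ be normalized, and let $\nu=(l,q)$ be a mode in a shell $l\le k$. Put $R_\nu=(K(-q)+\omega_\nu)^{-1}$, so that $\|R_\nu\|\le1/\omega_\nu$. Commuting $b_\nu$ through $K(0)$ gives

$$b_\nu v=R_\nu\big(b_\nu K(0)v-g_\nu v\big).$$

We iterate this identity. Since $K(0)\le c_0\kappa_k\le\omega_\nu/2$ on the range of $Q_k$, and $H_f$ is bounded there, the remainder tends to zero in $L^2(d\nu)$. Thus

$$b_\nu v=-g_\nu\sum_{n\ge0}R_\nu^{n+1}K(0)^nv,\qquad\|b_\nu v\|\le\frac{2g_\nu}{\omega_\nu}.\tag{B1}$$

The mean number of phonons of $\Pi_kv$ in shell $l$ is therefore at most $C\gamma^2\kappa_l^2$. In particular, $\Pi_kv$ is within $C\gamma$ of its vacuum component. For small $\gamma$ this proves the lemma with $k_0=0$ and $\pi=|\Omega\rangle\langle\Omega|$.

**Compactness.** The gradient $\nabla_qK(-q)$ is form-bounded by $K(-q)+1$. Hence (B1) also gives $\|\nabla_qb_\nu v\|\le C_l$, uniformly in $k$ and $M$.

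Up to an arbitrarily small error, the vectors $\Pi_kv$ thus involve boundedly many phonons in finitely many shells. There their wave functions have a fixed compact support and are bounded in $H^1$. By Rellich's theorem, these vectors form a precompact set.

**Uniqueness.** Let $H_\infty$ be the Hamiltonian with all shells at $P=0$. Let $\mathcal G$ be the space of its ground states whose phonons all lie in $\{g_\nu>0\}$, and let $\pi$ project on $\mathcal G$. The following positivity argument is of the kind used in Ref. [24].

After the sign change $b\to-b$, replacing all components of $v\in\mathcal G$ by their moduli does not raise the energy. So $|v|$ is also a ground state. Suppose that the components of $v$ with at most $n$ phonons vanish. The eigenvalue equation in the $n$-phonon sector then gives $b(g)|v|^{(n+1)}=0$, and hence $v^{(n+1)}=0$. By induction, $v$ is determined by its vacuum component, so $\dim\mathcal G\le1$.

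**Conclusion.** If the lemma failed, there would be $M_n\ge k_n\to\infty$ and unit vectors $v_n=Q_{k_n}v_n$ with $\|(\Pi_{k_n}-\pi)v_n\|>1/4$.

Along a subsequence, $\Pi_{k_n}v_n\to v$ in norm. Since $\Pi_k\to1$ strongly, $v_n\to v$ weakly. Also

$$\langle v_n,H_\infty v_n\rangle\le E_{M_n}(0)+c_0\kappa_{k_n}\longrightarrow\inf\operatorname{spec}H_\infty,$$

because the states with finitely many shells form a form core. Weak lower semicontinuity and (B1) give $v\in\mathcal G$. Hence $\pi v_n\to v$ in norm, which is a contradiction.

## Appendix C: Proof of Lemma 3

**Proof of (14).** Fix $k$ and put $z=\min_iz_{ik}$, so that $z^5\le s_k$. Where $z=z_{ik}<1$, the shell is active for $i$. Then $\delta_i>1$ and $z\ge\lambda/(\kappa_k\delta_i)$.

The gradients of $z_{ik}$ in $y$ and in $X$ are at most $C/\delta_i$. Hence

$$|\nabla_yJ_k|+|\nabla_XJ_k|\le C\lambda^{-1}\kappa_kz^5,\qquad z(y')\le z(y)\,(1+3\kappa_k|y-y'|).$$

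Integrating along the segment from $y$ to $y'$ gives

$$|J_k(y)-J_k(y')|^2\le C\lambda^{-2}\kappa_k^2\,|y-y'|^2(1+\kappa_k|y-y'|)^{10}\,s_k(y)^2.$$

The operator $\sum_i\alpha_{ik}\omega_k\alpha_{ik}+s_k\omega_ks_k-\omega_k$ has the symmetric kernel

$$-\tfrac12\,\omega_k(y-y')\,|J_k(y)-J_k(y')|^2.$$

By (6) and $2|f(y)f(y')|\le|f(y)|^2+|f(y')|^2$, it is bounded by $C\lambda^{-2}\kappa_ks_k^2$. The term $|\nabla_XJ_k|^2/2m$ obeys the same bound. Since $s_k\omega_ks_k\ge2c_0\kappa_ks_k^2$, inequality (14) follows with $c_1=c_0/2$ once $\lambda$ is large.

**The $V_M$ term in (15).** Assign each pair to its member $i$ with the smaller $\delta$. The partners of $i$ are at least $\delta_i$ from $x_i$ and from each other. Comparing their sum with an integral, (6) gives

$$\sum_{j\ne i,\ \delta_j\ge\delta_i}|V_M(x_i-x_j)|\le C\gamma^2\delta_i^{-3}(1+\kappa\delta_i)^{-7}\le C\gamma^2w(\delta_i).\tag{C1}$$

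**The residual coupling in (15).** Write

$$\frac{r_k}{s_k}=\sum_i\tau_{ik}\,g_{k,x_i}+\sum_ie_{ik},\qquad\tau_{ik}=\tan\Big[\frac\pi4\min\Big(1,\frac{\sigma_i}{\kappa_k}\Big)^5\Big],$$

with $e_{ik}=[(1-\alpha_{ik})/s_k-\tau_{ik}]\,g_{k,x_i}$. We estimate the two sums separately.

*First sum.* On shell $k$ we have $\kappa_k^{-1}\le C/E_q$. The contribution to (15) is therefore at most

$$C\sum_{i,j}\sum_{k=0}^M\tau_{ik}\tau_{jk}\,(V_{k-1}-V_k)(x_i-x_j).$$

The terms with $i=j$ give $C\gamma^2\sum_k\kappa_k^3\min(1,\sigma_i/\kappa_k)^{10}\le C\gamma^2w(\delta_i)$.

For $i\ne j$, put $t_k=\tau_{ik}\tau_{jk}$, $t_{-1}=0$ and $\rho=|x_i-x_j|$. The $t_k$ are nondecreasing and at most 1. Summation by parts turns the sum over $k$ into

$$\sum_{k=0}^M(t_k-t_{k-1})V_{k-1}(\rho)-t_MV_M(\rho).$$

An increment with $k\ge1$ vanishes unless $\kappa_{k-1}>\min(\sigma_i,\sigma_j)\ge\rho^{-\beta}$. By (6), the sum of increments is thus bounded by $C\gamma^2(1+\rho)^{-20}$. With the hard core, its sum over $j$ is at most $C\gamma^2(1+\delta_i)^{-17}\le C\gamma^2w(\delta_i)$. The last term is covered by (C1).

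*Second sum.* The function $e_{ik}(y)$ can be nonzero in only two situations:

1. The point $y$ lies in $B_j$ for some $j\ne i$ for which shell $k$ is active.
2. This does not happen, shell $k$ is active for $i$, and $3|y-x_i|/\delta_i>\sigma_i/\kappa_k$. In this case put $j=i$.

In both situations,

$$\kappa_k|y-x_i|\ge\tfrac13\delta_j^{1-\beta},\qquad|y-x_i|\ge|y-x_j|,\qquad s_k(y)\ge\delta_j^{-5}.$$

Taking $\ell$ large in (6), we obtain

$$|e_{ik}(y)|\le\frac{C\gamma\kappa_k^{7/2}}{(1+\kappa_k|y-x_i|)^4}\ \max_{j\ \rm active}\frac{\delta_j^{-10}}{(1+\kappa_k|y-x_j|)^2}.$$

By the hard core, the sum of the first factor over $i$ is at most $C\gamma\kappa_k^{1/2}$. Hence

$$\kappa_k^{-1}\Big\|\sum_ie_{ik}\Big\|^2\le C\gamma^2\kappa_k^{-3}\sum_{j\ \rm active}\delta_j^{-20}.$$

An active shell has $\kappa_k^{-1}\le\delta_j$ and $\delta_j>1$. The sum over $k$ is thus at most $C\gamma^2\sum_jw(\delta_j)$, which proves (15).

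For a single $i$, only the diagonal term of the first sum and the second situation above occur. Neither needs the hard core.
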